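\documentclass[paper=a4,headings=normal,DIV=16]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lo}{\mathcal{L}}
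\newcommand{\BLO}{\mathcal{B}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large A Resolvent Criterion for the Stability of Quasilinear Maxwell Equations in Dispersive Materials with Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We consider Maxwell's equations in a bounded cavity filled with passive dispersive materials separated by interfaces. The nonlinear polarization may have instantaneous as well as delayed parts, so that the system is quasilinear and has memory. We prove that small sources generate global solutions with a prescribed exponential or polynomial decay if and only if the linearized system satisfies a corresponding resolvent estimate in $L^2$. For the unmodified Drude--Lorentz model with Kerr--Raman nonlinearity this gives global existence with the optimal rate of decay. Lossless dielectrics enclosed by a metal are covered as well.
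\end{abstract}

\section{Introduction}

Electromagnetic fields $E,H$ in a bounded cavity $\Omega\subset\R^3$ with a perfectly conducting wall obey the Maxwell equations
\begin{equation}\label{eq:Maxwell}
\partial_tD-\Curl H=\partial_tF_1,\qquad \partial_tB+\Curl E=\partial_tF_2 .
\end{equation}
We take the fields to be at rest for $t\le0$ and driven by a source $F=(F_1,F_2)$, where $-\partial_tF_1$ is the applied current. The constitutive relations are
\begin{equation}\label{eq:constitutive}
D=\epsilon_\infty E+\chi*E+P(E),\qquad B=\mu H .
\end{equation}
The convolution in time makes the material dispersive; for metals and resonant dielectrics the usual choice of $\chi$ is the Drude--Lorentz kernel. A standard nonlinear polarization in optics (see \cite{Boyd}) is the Kerr--Raman law
\begin{equation}\label{eq:Kerr}
P(E)=\alpha|E|^2E+(g*|E|^2)E .
\end{equation}
The cavity contains several materials. They are separated by an interface $\Gamma$, across which the tangential components of $E$ and $H$ are continuous. We ask when small sources generate global solutions, and how fast these decay.

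Dohnal, Ionescu-Tira and Waurick \cite[Theorem 3.18]{DIW} proved global existence and exponential decay under two kinds of hypotheses. First, the nonlinearity has to absorb three time derivatives: $\partial_t^jP$ must be locally Lipschitz for $j\le3$ on a weighted $L^2$-space of piecewise $H^2$-fields. This excludes \eqref{eq:Kerr} and all other instantaneous nonlinearities. Second, every material must have losses that are bounded below at high frequencies, and a permittivity with positive real part. The bound on the losses fails for transparent dielectrics. It also fails for the Drude--Lorentz model, which is therefore modified in \cite[Appendix A]{DIW}. The positivity fails for metals below the plasma frequency.

For quasilinear Maxwell systems without memory, local well-posedness in the presence of an interface is due to Schnaubelt and Spitz \cite{SS}. Small global solutions are known for smooth coefficients with a strictly positive conductivity \cite{LPS} or with an absorbing boundary \cite{PS}; there the linearization is exponentially stable. Local results for nonlinearities with memory can be found in \cite{BF,BS}. In the linear case, exponential and polynomial decay for one homogeneous dispersive material were proved by Nicaise and Pignotti \cite{NP}, and Lorentz materials in $\R^3$ are treated in \cite{CJR}. The linear exponential stability result of \cite{DIW} was revisited in \cite{Wa}. Partial damping by a conductivity is studied in \cite{Phung,NS,Wb}, and damping at an interface in \cite{DNS}. We are not aware of an earlier small-data global existence theorem for quasilinear Maxwell systems with an interface, or with Drude--Lorentz dispersion in a bounded domain.
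\medskip

This article has three aims. The first is a criterion that is both necessary and sufficient (Theorem~\ref{thm:main}). Let $r>0$ and let $N>r+\frac52$ be an integer. We show that all small sources with $N+1$ derivatives generate global solutions $u=(E,H)$ with
\begin{equation}\label{eq:intro}
\|\partial_t^ju(t)\|_{H^k(\Omega\setminus\Gamma)}\le C(1+t)^{-(N-j-k)/r}\|F\|_*\qquad(k\le2,\ j+k\le N)
\end{equation}
if and only if the linear resolvent exists at all real frequencies $\omega\ne0$ and is $O(|\omega|^r)$ in $L^2$. Here $\|F\|_*$ is a weighted norm of the source. Exponential decay is characterized in a similar way, for every $N\ge3$. The nonlinearity need not be smoothing.

The second aim is to verify the criterion for the usual materials. It holds with $r=2$ for the Drude--Lorentz model, and with $r=4$ if lossless dielectrics of arbitrary smooth shape are embedded in a nonmagnetic Drude--Lorentz material. No sign condition on the real part of the permittivity is needed.

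The third aim is optimality: for Drude--Lorentz materials the rate $t^{-N/2}$ cannot be improved, whatever the nonlinearity.

For linear semigroups, equivalences of this kind are the theorems of Gearhart--Pr\"uss \cite{Pr}, Batty--Duyckaerts \cite{BD} and Borichev--Tomilov \cite{BT}. Our proof combines a bounded energy of high order with decay at low order, as in \cite{KP} and, for systems whose dissipation degenerates at high frequencies, \cite{HK}. As in \cite{LPS,DIW}, spatial regularity is recovered from regularity in time.
\medskip

Section~\ref{sec:system} introduces the system and the regularity estimates at the interface. Section~\ref{sec:stability} contains the main theorem and its proof, and Section~\ref{sec:materials} the applications. In Section~\ref{sec:closing} we compare our hypotheses with earlier ones and list what is not covered. Low frequencies are treated in Appendix~\ref{sec:app}.

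\section{The Maxwell system with memory and interfaces}\label{sec:system}

\subsection{Geometry and the Maxwell operator}

Throughout, $\Omega\subset\R^3$ is a bounded $C^3$-domain, and $\Gamma\subset\Omega$ is a compact $C^3$-surface without boundary, possibly empty or disconnected. The components $\Omega_\ell$ of $\Omega\setminus\Gamma$ are the \emph{materials}. \emph{Piecewise constant} means constant on each $\Omega_\ell$, and an index $\ell$ denotes the value there. For $k=0,1,2$ let
\[
\Hs^k=\bigoplus_\ell H^k(\Omega_\ell)^3,\qquad X^k=\Hs^k\times\Hs^k .
\]
All piecewise $H^k$-norms are denoted by $\|\cdot\|_k$, and $\|\cdot\|=\|\cdot\|_0$. We use the standard inequalities
\begin{equation}\label{eq:Sobolev}
\|fg\|_k\le C\|f\|_k\|g\|_2,\qquad \|f\|_{L^\infty}\le C\|f\|_1^{1/2}\|f\|_2^{1/2},\qquad \|f\|_{L^4}\le C\|f\|^{1/4}\|f\|_1^{3/4}.
\end{equation}

The operators $\Curl$ and $\Div$ have their maximal domains in $L^2(\Omega)^3$, while $\Curl_0$ and $\Div_0$ are their restrictions to $H_0(\Curl,\Omega)$ and $H_0(\Div,\Omega)$. The Maxwell operator
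\[
\A=\begin{pmatrix}0&-\Curl\\ \Curl_0&0\end{pmatrix}
\]
is skew-selfadjoint in $X^0$, and its domain encodes the boundary and transmission conditions. We have $\ran\A\subseteq\ker\Div\times\ker\Div_0$. By the Picard--Weber--Weck theorem (see \cite[Appendix B]{DIW}), $\ran\A$ is closed and $\nabla H_0^1(\Omega)$ has finite codimension in $\ker\Curl_0$.

\emph{All fields and sources vanish for $t\le0$}, and $\partial_t^{-1}$ denotes integration from $0$. Objects that belong to the electric component are extended by zero to the magnetic one. We write $\mathcal W=C^1(\R,X^0)\cap C(\R,\dom\A)$ and $\langle z\rangle=1+|z|$, and $\hat f(z)=\int_0^\infty e^{-zt}f(t)\dd t$ is the Laplace transform.

\subsection{Linear material laws}

For an absolutely continuous kernel $\chi$ on $[0,\infty)$ we have $\partial_t(\chi*E)=Y(\partial_t)E$, where
\[
Y(\partial_t)E=\chi(0)E+\chi'*E,\qquad Y(z)=\chi(0)+\widehat{\chi'}(z).
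\]
The permittivity is $\epsilon(z)=\epsilon_\infty+z^{-1}Y(z)$. The following assumptions are in force throughout.
\begin{description}
\item[(A1)] The matrices $\epsilon_\infty,\mu,\chi(t)$ are real, symmetric and piecewise constant, $\epsilon_\infty$ and $\mu$ are positive definite, and $\int_0^\infty e^{\nu_1t}|\chi_\ell'(t)|\dd t<\infty$ for some $\nu_1>0$.
\item[(A2)] The materials are passive: $\Re Y_\ell(i\omega)\ge0$ for all $\omega\in\R$.
\item[(A3)] Each material is an insulator, $Y_\ell(0)=0$, or a conductor, $Y_\ell(0)>0$.
\end{description}
For scalar $\chi$, (A3) follows from (A2). By the Poisson formula, $\Re Y(z)\ge0$ for $\Re z\ge0$. With $M=\diag(\epsilon_\infty,\mu)$ we put
\[
\Lo=M\partial_t+Y(\partial_t)+\A,\qquad \Lo(z)=zM+Y(z)+\A,\qquad R(z)=\Lo(z)^{-1},\qquad T(z)=zR(z).
\]
For $\Re z>0$ the resolvent $R(z)$ exists, and $\|R(z)\|\le C/\Re z$. Symmetry of the coefficients gives
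\begin{equation}\label{eq:adjoint}
\Lo(z)^*=\mathcal C\Lo(z)\mathcal C,\qquad \mathcal C(E,H)=(\overline E,-\overline H).
\end{equation}
In particular, $\Lo(z)$ is invertible as soon as it is bounded below.

By Picard's theorem \cite[Theorem 6.2.1]{STW}, the equation $\Lo u=g$ has a unique solution $u\in\mathcal W$ for each $g\in C^2(\R,X^0)$. It depends causally on $g$, and $\hat u=R\hat g$ on a right half-plane if $g$ is exponentially bounded. We also use a consequence of the Paley--Wiener theorem \cite[Chapter 8]{STW}: if an operator-valued function $m$ is holomorphic and bounded by $C_m$ for $\Re z>-\gamma$, then
\begin{equation}\label{eq:PW}
\|e^{\gamma\cdot}m(\partial_t)g\|_{L^2((0,t),X^0)}\le C_m\|e^{\gamma\cdot}g\|_{L^2((0,t),X^0)}\qquad(t>0).
\end{equation}

\begin{lem}[Energy inequality]\label{lem:energy}
Let $a(t,x)$ be a real symmetric matrix, locally Lipschitz in $t$ with values in $L^\infty$, such that $M+a\ge\frac12M$. If $u\in\mathcal W$ and $\Lo u+a\partial_tu=g$, then, with $\tilde g=g+\frac12(\partial_ta)u$,
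\[
\|u(t)\|^2\le C\int_0^t\|\tilde g\|\,\|u\|\dd s\qquad\text{and}\qquad\|u(t)\|\le C\int_0^t\|\tilde g\|\dd s .
\]
\end{lem}

\begin{proof}
(cf.\ \cite[Section 3]{NP}) Multiply by $u$, integrate over $(0,t)$ and take real parts. The term with $\A$ vanishes. By causality, $\int_0^t\langle Y(\partial_t)E,E\rangle\dd s$ equals the integral over $\R$ of the same expression for $1_{[0,t]}E$. Its real part is nonnegative by (A2) and Plancherel's theorem. This proves the first inequality, and the second follows by taking the supremum over $[0,t]$.
\end{proof}

\subsection{Nonlinear polarizations}

\begin{defi}\label{def:Volterra}
A \emph{Volterra series of order $d_0$} is a map $V(E)=\sum_{d\ge d_0}V_d(E,\dots,E)$ with
\[
V_d(E_1,\dots,E_d)(t,x)=\int_{[0,\infty)^d}\kappa_{d,\ell}(\mathrm ds)\bigl[E_1(t-s_1,x),\dots,E_d(t-s_d,x)\bigr]\qquad(x\in\Omega_\ell).
\]
Here $\kappa_{d,\ell}$ is a Borel measure with values in the $d$-linear maps from $(\R^3)^d$ to $\R^3$ or $\R^{3\times3}$, and $\int e^{\nu_1\max_js_j}|\kappa_{d,\ell}|(\mathrm ds)\le C^d$.
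\end{defi}

The measures may charge the sets $\{s_j=0\}$, which corresponds to an instantaneous response. We assume:
\begin{description}
\item[(N)] $P$ is a Volterra series of order $2$, and
\[
\partial_tP(E)=a(E)\partial_tE+b(E)
\]
for all small $E$ that are locally Lipschitz in time. Here $a$ is a Volterra series of order $1$ with values in the symmetric matrices, and $b$ is a Volterra series of order $2$.
\end{description}

\begin{ex}\label{ex:nonlin}
Sums of the following polarizations, chosen separately in each material, satisfy (N). All kernels are assumed to lie in $W^{1,1}$ with an exponential weight. They need not vanish at $0$.
\begin{enumerate}
\item[(i)] $P(E)=\nabla W(E)$, where $W(E)=O(|E|^3)$ is real analytic near $0$. Here $a=\nabla^2W$ and $b=0$. This includes the Kerr law, its saturable version, and quadratic laws with a fully symmetric tensor.
\item[(ii)] The Raman term $(g*|E|^2)E$, with $a(E)=(g*|E|^2)I$ and $b(E)=(g(0)|E|^2+g'*|E|^2)E$.
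\item[(iii)] $P(E)=g*q(E)$ with $q(E)=O(|E|^2)$ real analytic near $0$, and $a=0$. The estimate in \cite[Example 3.19]{DIW} is limited to $q$ of quadratic type.
\item[(iv)] The terms of Definition~\ref{def:Volterra} with $d\ge2$ and a density $\kappa$ on $(0,\infty)^d$. Here $a=0$, and $b$ is given by the measure $(\partial_1+\dots+\partial_d)(\kappa1_{(0,\infty)^d})$.
\end{enumerate}
\end{ex}

Fix $\rho>0$ so small that for $|E|\le\rho$ the series $P,a,b$ and their differentials converge uniformly and $M+a(E)\ge\frac12M$. For $u=(E,H)$ we write $P(u)=P(E)$, and likewise for $a$ and $b$. The system \eqref{eq:Maxwell}, \eqref{eq:constitutive} becomes
\begin{equation}\label{eq:NL}
\Lo u+\partial_tP(u)=\partial_tF .
\end{equation}
By a \emph{solution} we mean a real $u\in\mathcal W$ that satisfies \eqref{eq:NL} and $|E|\le\rho$, and is locally Lipschitz in time with values in $X^2$.

\subsection{Spatial regularity}

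We use the following theorem of Weber \cite[Theorem 2.2]{Weber}; see \cite[Theorem 9.1]{CGS} for the formulation with several subdomains. Let $m\in\{\epsilon_\infty,\mu\}$ and $k\in\{1,2\}$. Let $v\in H_0(\Curl,\Omega)$ with $mv\in H(\Div,\Omega)$, or $v\in H(\Curl,\Omega)$ with $mv\in H_0(\Div,\Omega)$. If $\Curl v$ and $\Div mv$ are piecewise in $H^{k-1}$, then $v\in\Hs^k$ and $\|v\|_k\le C(\|v\|+\|\Curl v\|_{k-1}+\|\Div mv\|_{k-1})$.

As in \cite[Section 2.5]{DIW}, we need a version that allows normal jumps.

\begin{lem}\label{lem:Weber}
Let $m,k$ be as above and $G\in\Hs^k$. Let $v\in H_0(\Curl,\Omega)$ with $mv-G\in\ker\Div$, or $v\in H(\Curl,\Omega)$ with $mv-G\in\ker\Div_0$. If $\Curl v\in\Hs^{k-1}$, then $v\in\Hs^k$ and
\[
\|v\|_k\le C\bigl(\|v\|+\|\Curl v\|_{k-1}+\|G\|_k\bigr).
\]
\end{lem}

\begin{proof}
By the trace theorem there is $\varphi$ with $\|\varphi\|_{k+1}\le C\|G\|_k$ such that $\varphi=0$ and $\nv\cdot m\nabla\varphi=\nv\cdot G$ on each $\partial\Omega_\ell$, where $\nv$ is the normal. Then $\varphi\in H_0^1(\Omega)$ and $G-m\nabla\varphi\in H_0(\Div,\Omega)$. Apply Weber's theorem to $v-\nabla\varphi$.
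\end{proof}

Define $\Pi G=\nabla\varphi$, where $\varphi\in H_0^1(\Omega)$ solves $\Div(\epsilon_\infty\nabla\varphi-G)=0$. By Lemma~\ref{lem:Weber}, $\Pi$ is bounded on $\Hs^k$ for $k=0,1,2$.

Weber's theorem cannot be applied to $\epsilon(z)$, which may change sign across $\Gamma$ and has a pole at $0$ in conductors. The next lemma shows that invertibility in $L^2$ is all that is needed.

\begin{lem}\label{lem:transfer}
There are $C,p>0$, depending only on $\Omega$ and $\Gamma$, with the following property. Let $Z=\diag(Z_E,Z_H)$ be a piecewise constant complex matrix such that $Z+\A$ is boundedly invertible in $X^0$. Then
\[
\|(Z+\A)^{-1}\|_{\BLO(X^k)}\le C\bigl(1+\|Z\|+\|(Z+\A)^{-1}\|_{\BLO(X^0)}\bigr)^p\qquad(k=1,2).
\]
\end{lem}

\begin{proof}
Let $\beta$ denote the bracket on the right-hand side.

\emph{Step 1: ellipticity.} We claim that $|\xi\cdot Z_E\xi|\ge1/\beta$ in $\Omega_\ell$ for all unit vectors $\xi\in\R^3$. Choose $h\in\C^3$ with $\xi\times h=Z_E\xi-(\xi\cdot Z_E\xi)\xi$, and let $0\ne\varphi\in C_c^\infty(\Omega_\ell)$. Put $e_\lambda=\varphi e^{i\lambda\xi\cdot x}$ and $u_\lambda=(i\lambda)^{-1}(\nabla e_\lambda,e_\lambda h)$. As $\lambda\to\infty$ we have $\|u_\lambda\|\to\|\varphi\|$ and $\|(Z+\A)u_\lambda\|\to|\xi\cdot Z_E\xi|\,\|\varphi\|$, which proves the claim. The same argument applies to $Z_H$.

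\emph{Step 2: tangential derivatives.} Let $(Z+\A)u=f\in X^k$. Near a point of $\Gamma\cup\partial\Omega$ choose $C^3$-coordinates $y$ in which this surface is $\{y_3=0\}$, and a cutoff $\zeta$ that equals $1$ near the point. For small $s\in\R^2$, the map $y\mapsto y+\zeta(y)(s,0)$ defines a diffeomorphism $\varPhi_s$ of $\overline\Omega$ that preserves each $\Omega_\ell$ and is jointly $C^3$ in $(s,x)$. With $J_s=D\varPhi_s$ define, on both components,
\[
U_sv=J_s^{\top}(v\circ\varPhi_s),\qquad W_sv=(\det J_s)J_s^{-1}(v\circ\varPhi_s),\qquad Z_s=(\det J_s)J_s^{-1}ZJ_s^{-\top}.
\]
The transformation rule for the curl says that $U_s$ preserves $\dom\A$ and $\A U_s=W_s\A$. Since $Z\circ\varPhi_s=Z$, we obtain
\[
(Z_s+\A)U_su=W_sf .
\]
Now $s\mapsto Z_s$ is $C^2$ with values in $L^\infty$, and $s\mapsto W_sf$ is $C^k$ with values in $X^0$. Hence $s\mapsto U_su$, and with it $s\mapsto u\circ\varPhi_s$, is $C^k$ near $s=0$ with values in $X^0$. Its derivatives at $0$ are bounded by a power of $\beta$ times $C\|f\|_k$. This bounds the derivatives of $u$ in $y_1,y_2$ up to order $k$ near the point. Near interior points of $\Omega_\ell$ the same argument with $s\in\R^3$ bounds all derivatives.

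\emph{Step 3: normal derivatives.} In $\Omega_\ell$ we have $\Curl E=f_2-Z_HH$ and $\Div Z_EE=\Div f_1$. With $\nv=\nabla y_3$, these equations express $\nv\times\partial_{y_3}E$ and $\nv\cdot Z_E\partial_{y_3}E$ through $\partial_{y_1}E$, $\partial_{y_2}E$, $H$, $f$ and $\nabla f$. By Step 1 the map $e\mapsto(\nv\times e,\nv\cdot Z_Ee)$ has a left inverse whose $C^1$-norm in $x$ is bounded by a constant times a power of $\beta$. So we can solve for $\partial_{y_3}E$, and similarly for $\partial_{y_3}H$. This gives the case $k=1$. Differentiating the resulting formulas first tangentially and then in $y_3$ gives the case $k=2$.
\end{proof}

\section{Exponential and polynomial stability}\label{sec:stability}

The following conditions involve only the linear material law and the $L^2$-norm.
\begin{description}
\item[(R$_r$), $r>0$.] $\Lo(i\omega)$ is invertible for all $\omega\in\R\setminus\{0\}$, and $\|R(i\omega)\|\le C|\omega|^r$ for $|\omega|\ge1$.
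\item[(R$_0$).] There are $\nu_0\in(0,\nu_1)$ and $p>0$ such that $\Lo(z)$ is invertible for all $z\ne0$ with $\Re z\ge-\nu_0$, and $\|R(z)\|\le C|z|^p$ if in addition $|z|\ge1$.
\end{description}
Fix $r\ge0$ and an integer $N>r+\frac52$. With $t_+=\max\{t,0\}$ let
\[
\Lambda(t)=(1+t_+)^{1/r}\quad\text{if }r>0,\qquad \Lambda(t)=e^{\nu t_+}\quad\text{if }r=0,
\]
where $\nu>0$ is a parameter. Then $\Lambda(t+s)\le\Lambda(t)\Lambda(s)$, and $\Lambda^{5/2-N}$ is integrable on $(0,\infty)$. Define
\[
\tn u_\tau=\max_{\substack{k\le2\\ j+k\le N}}\ \operatorname*{ess\,sup}_{t\le\tau}\Lambda(t)^{N-j-k}\|\partial_t^ju(t)\|_k,\qquad
\|F\|_*=\max_{\substack{k\le2\\ j+k\le N+1}}\ \sup_t\Lambda(t)^{2N}\|\partial_t^jF(t)\|_k ,
\]
and $\tn u=\tn u_\infty$. Sources are taken from $\bigcap_{k\le2}C^{N+1-k}(\R,X^k)$.

\begin{thm}[Characterization of nonlinear stability]\label{thm:main}
Assume \textup{(A1)--(A3)} and \textup{(N)}. Let $r\ge0$ and let $N>r+\frac52$ be an integer. The following are equivalent.
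\begin{enumerate}
\item[(i)] Condition \textup{(R$_r$)} holds.
\item[(ii)] There are $\delta,C>0$, and $\nu>0$ if $r=0$, such that for every real source with $\|F\|_*\le\delta$ the system \eqref{eq:NL} has a unique global solution, and
\[
\tn u\le C\|F\|_* .
\]
\end{enumerate}
\end{thm}

For $r>0$ the estimate in (ii) is \eqref{eq:intro}. For $r=0$ and $N=3$ it contains the bound $\|u(t)\|_2\le Ce^{-\nu t}\|F\|_*$. The restriction $N>r+\frac52$ makes $\|\partial_tE(t)\|_{L^\infty}$ integrable in time. We prove (i)$\Rightarrow$(ii) in Sections~\ref{sec:linear} and~\ref{sec:nonlinear}, and the converse in Section~\ref{sec:necessity}.

\subsection{Decay for the linear system}\label{sec:linear}

\begin{lem}\label{lem:T}
Assume \textup{(R$_r$)}. There is $c_0\in(0,\frac12)$ such that, for $k=0,1,2$, the function $T$ is holomorphic and polynomially bounded with values in $\BLO(X^k)$ on
\[
\mathcal D=\{z:\Re z>-c_0\langle\Im z\rangle^{-r}\}.
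\]
On $\mathcal D$ we have $\|T(z)\|_{\BLO(X^0)}\le C\langle z\rangle^{r+1}$ if $r>0$, and $\|T(z)\|_{\BLO(X^0)}\le C\langle z\rangle^{5/4}$ if $r=0$.
\end{lem}

\begin{proof}
Let first $k=0$. By Lemma~\ref{lem:low}, $T$ is holomorphic near $0$. Suppose $r>0$. Since $z\mapsto zM+Y(z)$ is Lipschitz for $\Re z\ge-\nu_1/2$, a Neumann series around $i\Im z$ gives the bound for $|\Re z|\le c_0\langle\Im z\rangle^{-r}$, if $c_0$ is small. Further to the right we use $\|R(z)\|\le C/\Re z$.

Suppose $r=0$. Then $\|T(z)\|\le C\langle z\rangle^{p+1}$ for $\Re z\ge-\nu_0$, and $\|T(z)\|\le C\langle z\rangle/c_0$ for $\Re z\ge c_0$. The Phragm\'en--Lindel\"of convexity principle in the strip between these lines gives the exponent $1+2pc_0/\nu_0$ for $|\Re z|\le c_0$. This is at most $\frac54$ for small $c_0$.

For $k=1,2$ and $z\ne0$, the bound follows from Lemma~\ref{lem:transfer}, and holomorphy then follows from the resolvent identity. Cauchy's formula on a small circle extends both to $z=0$.
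\end{proof}

In Sections~\ref{sec:linear} and~\ref{sec:nonlinear} we assume (R$_r$). If $r=0$, we fix any $\nu>0$ with $4N\nu\le\min\{c_0,\nu_1\}$. Then convolution with $\chi'$ or with $e^{-t}$ preserves bounds of the form $C\Lambda^{-\alpha}$, $0\le\alpha\le2N$.

Choose a real $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$ and $\int t^j\phi\dd t=0$ for $1\le j<N$. For $\lambda\ge1$ define the causal mollifier
\[
S_\lambda u(t)=\int_0^1\phi(s)u(t-s/\lambda)\dd s .
\]
It preserves the same bounds, uniformly in $\lambda$. Its symbol is $\hat\phi(z/\lambda)$, and $\hat\phi$ decays faster than any power for $\Re z\ge-1$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
\|u(t)-S_\lambda u(t)\|\le C\lambda^{-N}\sup_{s\le t}\|\partial_t^Nu(s)\| .
\end{equation}
If $\Lo u=\partial_tG$, then $S_\lambda u$ is the convolution of $G$ with the inverse Laplace transform of $\hat\phi(z/\lambda)T(z)$. This kernel is supported in $[0,\infty)$. By Lemma~\ref{lem:T} and Cauchy's estimates it is a Schwartz function with values in $\BLO(X^k)$. If $r=0$, a shift of the contour shows that it is $O(e^{-c_0t/2})$. Hence
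\begin{equation}\label{eq:lowpass}
\sup_{t\le\tau}\Lambda^\alpha\|S_\lambda u\|_k\le C_\lambda\sup_{t\le\tau}\Lambda^\alpha\|G\|_k\qquad(0\le\alpha\le N,\ k\le2).
\end{equation}

\begin{prop}\label{prop:linear}
Let $u\in\mathcal W$ and $G$ belong to $C^\infty(\R,X^2)$, and let $\Lo u=\partial_tG$. For $\tau<\infty$ put
\[
\mathcal E=\max_{j\le N}\sup_{t\le\tau}\|\partial_t^ju\|,\qquad \mathcal G=\sup_{t\le\tau}\Lambda^{2N-5/2}\bigl(\|G\|+\|\partial_tG\|\bigr).
\]
Then $\tn u_\tau\le C(\mathcal E+\mathcal G+\tn G_\tau)$, with $C$ independent of $\tau$.
\end{prop}

\begin{proof}
Let $\mathcal K=\mathcal E+\mathcal G+\tn G_\tau$ and $U=\sup_{t\le\tau}\Lambda^N\|u\|<\infty$. We first show that $U\le C\mathcal K$.

\emph{Step 1a: $r>0$.} We cut off in time before applying the resolvent, a device known from control theory \cite{BZ}. Let $\eta\in(0,1)$, $4/\eta\le t\le\tau$ and $\lambda=(\eta t)^{1/r}$. Choose a smooth $\theta$ with $\theta=0$ on $(-\infty,t/2]$, $\theta=1$ on $[3t/4,\infty)$ and $0\le\theta'\le C/t$. The function
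\[
g=\Lo(\theta u)=\theta\,\partial_tG+\theta'Mu+\int_0^\infty\bigl(\theta(\cdot-s)-\theta\bigr)\chi'(s)E(\cdot-s)\dd s
\]
vanishes on $(-\infty,t/2]$. Since $\Lambda(s)^{2N-5/2}\ge(1+s)\Lambda(s)^N$, we have $\|g\|\le Ct^{-1}\Lambda(t)^{-N}(U+\mathcal G)$ on $[t/2,t]$.

Let $y=(S_\lambda-S_1)(\theta u)$, so that $y(t)=(S_\lambda-S_1)u(t)$. It arises from $g$ by the multiplier
\[
\bigl(\hat\phi(z/\lambda)-\hat\phi(z)\bigr)z^{-1}T(z).
\]
The first factor is $O(|z|)$ near $0$, uniformly in $\lambda$. By Lemma~\ref{lem:T} the multiplier is therefore bounded by $C\lambda^r$ for $\Re z>0$. Apply Lemma~\ref{lem:energy} to $\Lo y=(S_\lambda-S_1)g$, and then \eqref{eq:PW}. With norms in $L^2((0,t),X^0)$ this gives
\[
\|y(t)\|^2\le C\|g\|_{L^2}\|y\|_{L^2}\le C\lambda^r\|g\|_{L^2}^2\le C\eta\,\Lambda(t)^{-2N}(U+\mathcal G)^2 ,
\]
where $C$ does not depend on $\eta$. Write $u(t)=(u-S_\lambda u)(t)+y(t)+S_1u(t)$ and use \eqref{eq:Taylor} and \eqref{eq:lowpass}:
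\[
\Lambda(t)^N\|u(t)\|\le C\sqrt\eta\,U+C_\eta(\mathcal E+\mathcal G).
\]
This also holds for $t\le4/\eta$, by the definition of $\mathcal E$. A small $\eta$ gives $U\le C\mathcal K$.

\emph{Step 1b: $r=0$.} Fix $t\le\tau$. Let $\lambda=\Lambda(t)$, $\gamma=(N+\frac14)\nu$ and $y=S_\lambda u$. Then $y$ arises from $G+\partial_tG$ by the multiplier $\hat\phi(z/\lambda)T(z)/(1+z)$, which is bounded by $C\lambda^{1/4}$ for $\Re z>-\gamma$. Since $2N-\frac52\ge N+\frac12$, \eqref{eq:PW} gives $\|e^{\gamma\cdot}y\|_{L^2((0,t),X^0)}\le C\lambda^{1/4}\mathcal G$. Moreover, $\Lo y=S_\lambda\partial_tG$ implies
\[
\frac{\mathrm d}{\mathrm ds}\bigl(e^{2\gamma s}\langle My,y\rangle\bigr)\le Ce^{2\gamma s}\bigl(\|y\|^2+\|Y(\partial_t)y\|^2+\|S_\lambda\partial_tG\|^2\bigr).
\]
Integration yields $\|y(t)\|\le Ce^{-\gamma t}\lambda^{1/4}\mathcal G=C\Lambda(t)^{-N}\mathcal G$. With \eqref{eq:Taylor} we obtain $U\le C\mathcal K$.

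\emph{Step 2: time derivatives.} The interpolation inequality on the interval $I=[t-h,t]$ with $h=1/\Lambda(t)$ gives, for $j\le N$,
\[
\|\partial_t^ju(t)\|\le C\Bigl(h^{-j}\sup_I\|u\|+h^{N-j}\sup_I\|\partial_t^Nu\|\Bigr)\le C\mathcal K\Lambda(t)^{j-N}.
\]

\emph{Step 3: space derivatives.} The equation and its integral in time read
\begin{align}
\Curl H&=\partial_t(\epsilon_\infty E-G_1)+Y(\partial_t)E,& \mu H-G_2&\in\ker\Div_0,\label{eq:divcurlH}\\
\Curl_0E&=\partial_t(G_2-\mu H),& \epsilon_\infty E+\partial_t^{-1}Y(\partial_t)E-G_1&\in\ker\Div .\label{eq:divcurlE}
\end{align}
Let $k\in\{1,2\}$, and suppose that the bounds in $X^{k-1}$ are proved. Then the curls of $\partial_t^jE$ and $\partial_t^jH$ are bounded in $\Hs^{k-1}$ by $C\mathcal K\Lambda^{j+k-N}$ for $j+k\le N$. Lemma~\ref{lem:Weber} gives the required bound for $\|\partial_t^jH\|_k$, and for $j\ge1$ it gives
\[
\|\partial_t^jE\|_k\le C\mathcal K\Lambda^{j+k-N}+C\|Y(\partial_t)\partial_t^{j-1}E\|_k .
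\]
By induction on $j$ it remains to bound $U_k=\sup_{t\le\tau}\Lambda^{N-k}\|E\|_k<\infty$.

Apply $1-S_\lambda$ to \eqref{eq:divcurlE}. The operator $\partial_t^{-1}(1-S_\lambda)$ is a convolution with a function that is supported in $[0,1/\lambda]$ and bounded uniformly in $\lambda$. So Lemma~\ref{lem:Weber} yields
\[
\Lambda^{N-k}\|(1-S_\lambda)E\|_k\le C\mathcal K+C\lambda^{-1}U_k .
\]
By \eqref{eq:lowpass}, $\Lambda^{N-k}\|S_\lambda E\|_k\le C_\lambda\mathcal K$. A large fixed $\lambda$ now gives $U_k\le C\mathcal K$.
\end{proof}

\subsection{Small solutions of the nonlinear system}\label{sec:nonlinear}

\begin{lem}\label{lem:product}
Let $V_d$ be as in Definition~\ref{def:Volterra}, $d\ge2$, and let $v_1,\dots,v_d\in C^\infty(\R,\Hs^2)$ satisfy $\tn{v_l}_\tau\le1$. Let $0\le j_l\le N$, $j=\sum_l j_l$ and $w=V_d(\partial_t^{j_1}v_1,\dots,\partial_t^{j_d}v_d)$. Then for $t\le\tau$,
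\begin{enumerate}
\item[(a)] $\|w\|\le C^d\Lambda^{j+3/2-2N}$ if $j\le N+1$;
\item[(b)] $\|w\|_k\le C^d\Lambda^{j+k+2-2N}$ if $k\le2$ and $j+k\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
Delays $s_1,\dots,s_d$ cost at most a factor $\Lambda(\max_ls_l)^{2N}$, which is integrable with respect to $|\kappa_{d,\ell}|$. So it suffices to estimate products, using \eqref{eq:Sobolev}. Assume $j_1\ge j_2\ge\dots$. Factors with $j_l\le N-2$ are bounded in $\Hs^2$.

In (b) we have $j_2\le\lfloor N/2\rfloor\le N-2$. The first factor is at most $\Lambda^{j_1+k-N}$ in $\Hs^k$, and the second is at most $\Lambda^{j_2+2-N}$ in $\Hs^2$.

In (a), suppose first that $j_2\le N-2$. The first factor is at most $\Lambda^{j_1-N}$ in $L^2$, and the second is at most $C\Lambda^{j_2+3/2-N}$ in $L^\infty$. Otherwise $2N-2\le N+1$, which forces $N=3$, $j_1=j_2=2$, and $j_l=0$ for $l\ge3$. Then each of the first two factors is at most $C\Lambda^{-1/4}$ in $L^4$, and $j+\frac32-2N=-\frac12$.
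\end{proof}

The iteration has to meet two demands. The energy estimate requires the term $a(v)\partial_tu$ on the left-hand side, while Proposition~\ref{prop:linear} requires the right-hand side to be the time derivative of a decaying function. Let $K=(1+\partial_t)^{-1}$ be convolution with $e^{-t}$, and put
\begin{equation}\label{eq:Q}
Q_vw=K\bigl(a(v)\partial_tw\bigr)=a(v)w-K\bigl((a(v)+\partial_ta(v))w\bigr).
\end{equation}
Given $v$, we determine $u$ from
\begin{equation}\label{eq:iter1}
\Lo u=\partial_tG,\qquad G=F-P(v)-Q_v(u-v).
\end{equation}
By (N) and $\partial_tK=1-K$, this is equivalent to
\begin{equation}\label{eq:iter2}
\Lo u+a(v)\partial_tu=\partial_tF-b(v)+Q_v(u-v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)$\Rightarrow$(ii)}]
In Steps 1 and 2, let $v,F\in C^\infty(\R,X^2)$ be real with $\|F\|_*<\infty$ and $\tn v\le\varepsilon$, where $\varepsilon$ is small. A derivative of order $j$ of a term of degree $d$ consists of $d^j$ terms, each with at least $d-j$ undifferentiated factors. Hence $P(v)$, $a(v)$ and $b(v)$ are smooth in time with piecewise $H^2$ values.

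\emph{Step 1: \eqref{eq:iter2} has a unique solution $u\in\mathcal W$, and $u\in C^\infty(\R,X^2)$.}
Uniqueness follows from Lemma~\ref{lem:energy}, \eqref{eq:Q} and Gronwall's inequality. For existence we may cut off $a(v)$ and $g=\partial_tF-b(v)-Q_vv$ at large times, by causality. Let $m=M+a(v)$, and let $L^2_\varrho$ be the space $L^2(\R,X^0)$ with the measure $e^{-2\varrho t}\dd t$.

We use the non-autonomous version of Picard's theorem \cite{PTWW}. If $m$ is selfadjoint, uniformly positive and $C^1$ in time, and $m$ and $m'$ are bounded, then for large $\varrho$ the closure of $\partial_tm+\A$ has a causal inverse of norm $O(1/\varrho)$ on $L^2_\varrho$. For $j\ge2$, Leibniz' rule gives
\[
\partial_t^j\bigl(m\partial_t+Y(\partial_t)-Q_v\bigr)\partial_t^{-j}=\partial_tm+C_j ,
\]
where $C_j$ is causal and bounded on $L^2_\varrho$, uniformly in $\varrho\ge1$. So for large $\varrho$ a Neumann series solves $(\partial_tm+C_j+\A)w=\partial_t^jg$, and $u=\partial_t^{-j}w\in\mathcal W$ solves \eqref{eq:iter2}. As $j$ is arbitrary, $u\in C^\infty(\R,\dom\A)$.

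Since $G_2=F_2$, \eqref{eq:divcurlH} and Lemma~\ref{lem:Weber} give $H\in C^\infty(\R,\Hs^1)$. The field $E^\perp=E-\Pi\epsilon_\infty E$ has the same curl as $E$, and $\epsilon_\infty E^\perp\in\ker\Div$. Hence $E^\perp\in C^\infty(\R,\Hs^2)$ by Lemma~\ref{lem:Weber}. Applying $\Pi$ to the divergence relation in \eqref{eq:divcurlE} gives, with $a=a(v)$,
\[
(1+\Pi a)E+\Pi\bigl[\chi*E-K((a+\partial_ta)E)\bigr]=E^\perp+\Pi\bigl(F_1-P(v)+Q_vv\bigr).
\]
For small $\varepsilon$, the operator $1+\Pi a(t)$ is invertible on $\Hs^0$ and on $\Hs^2$. So this Volterra equation has a unique continuous solution in either space, and $E\in C(\R,\Hs^2)$. The convolutions gain one time derivative, whence $E\in C^\infty(\R,\Hs^2)$. Lemma~\ref{lem:Weber} then gives $H\in C^\infty(\R,\Hs^2)$.

\emph{Step 2: a priori bound.} Let $\tau<\infty$ and $\Theta=\varepsilon(\varepsilon+\tn u_\tau)$. After expansion by Leibniz' rule, each nonlinear expression below is a series of terms as in Lemma~\ref{lem:product}, possibly composed with $K$ or $1-K$. Each term has at least two factors, of which at most one comes from $u$. There are $O(d^{N+1})$ terms of degree $d$, so the series converge for small $\varepsilon$. Since $\partial_t^jK=(1-K)\partial_t^{j-1}$ for $j\ge1$, the terms in $\partial_t^jQ_v(u-v)$ contain $\max\{j,1\}$ derivatives. For $t\le\tau$, Lemma~\ref{lem:product} gives
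\begin{align*}
\|\partial_t^j(G-F)\|_k&\le C\Theta\Lambda^{\max\{j,1\}+k+2-2N}\le C\Theta\Lambda^{j+k-N}&&(k\le2,\ j+k\le N),\\
\|\partial_t^j(G-F)\|&\le C\Theta\Lambda^{5/2-2N}&&(j=0,1).
\end{align*}
In the notation of Proposition~\ref{prop:linear}, this means $\mathcal G+\tn G_\tau\le C(\|F\|_*+\Theta)$.

For $j\le N$ we have $(\Lo+a(v)\partial_t)\partial_t^ju=g_j$, where
\[
g_j=\partial_t^{j+1}F-[\partial_t^j,a(v)]\partial_tu-\partial_t^jb(v)+\partial_t^jQ_v(u-v).
\]
The nonlinear terms in $g_j+\frac12(\partial_ta(v))\partial_t^ju$ contain at most $N+1$ derivatives, and at most $N$ on any one factor. By Lemma~\ref{lem:product}\,(a) their $L^2$-norm is at most $C\Theta\Lambda^{5/2-N}$, which is integrable. Lemma~\ref{lem:energy} gives $\mathcal E\le C(\|F\|_*+\Theta)$. Proposition~\ref{prop:linear} now yields
\[
\tn u_\tau\le C_0\bigl(\|F\|_*+\varepsilon^2+\varepsilon\tn u_\tau\bigr).
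\]
If $4C_0\varepsilon\le1$ and $4C_0\|F\|_*\le\varepsilon$, it follows that $\tn u_\tau\le\varepsilon$ for all $\tau$. Hence $\tn u\le\varepsilon$.

\emph{Step 3: convergence.} Let $F$ be as in the theorem and $F^{(n)}=S_{2^n}F$. Then $F^{(n)}\in C^\infty(\R,X^2)$, $\|F^{(n)}\|_*\le C_1\|F\|_*$ and $\sup_t\|\partial_t(F^{(n)}-F)\|\le C2^{-n}\|F\|_*$. Put $\varepsilon=4C_0C_1\|F\|_*$, which is small if $\delta$ is. Let $u_0=0$, and let $u_{n+1}$ solve \eqref{eq:iter2} with $v=u_n$ and source $F^{(n)}$. By Step 2, $\tn{u_n}\le\varepsilon$ for all $n$.

The differences $d_n=u_{n+1}-u_n$ satisfy
\begin{multline*}
(\Lo+a(u_n)\partial_t)d_n=\partial_t(F^{(n)}-F^{(n-1)})-\bigl(a(u_n)-a(u_{n-1})\bigr)\partial_tu_n-b(u_n)+b(u_{n-1})\\
+Q_{u_n}(d_n-d_{n-1})+K\bigl((a(u_n)-a(u_{n-1}))\partial_td_{n-1}\bigr).
\end{multline*}
The functions $\partial_tu_n$ and $\partial_ta(u_n)$ are uniformly bounded in $L^\infty$. With $D_n(t)=\sup_{s\le t}\|d_n(s)\|$, Lemma~\ref{lem:energy} and the second formula in \eqref{eq:Q} give
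\[
D_n(t)\le C\int_0^t\bigl(2^{-n}+D_n+D_{n-1}\bigr)\dd s .
\]
For large $\varrho$, the numbers $\sup_te^{-\varrho t}D_n(t)$ therefore decay geometrically.

So $u_n$ converges in $X^0$, locally uniformly in time, and the limit $u$ satisfies $\tn u\le\varepsilon$ by weak lower semicontinuity. By interpolation, $\partial_tu_n$ converges in the same sense. Since $\A$ is closed, we can pass to the limit in \eqref{eq:iter2}, where the term with $Q$ tends to zero. Thus $u$ is a solution of \eqref{eq:NL}.

Finally, the difference $d=u-u'$ of two solutions satisfies
\[
(\Lo+a(u)\partial_t)d=-(a(u)-a(u'))\partial_tu'-b(u)+b(u').
\]
Lemma~\ref{lem:energy} and Gronwall's inequality give $d=0$.
\end{proof}

\subsection{Necessity of the resolvent condition}\label{sec:necessity}

We write $u^F$ for the solution of the linear equation $\Lo u=\partial_tF$. The next lemma does not use (R$_r$).

\begin{lem}\label{lem:quasimode}
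There are $\omega_0,c,C>0$ with the following property. Let $|\omega|\ge\omega_0$, and let $\psi\in\dom\A$ satisfy $\|\psi\|=1$ and $\|\Lo(i\omega)\psi\|\le\eta$, where $0<\eta\le1$. Then there is a real source $F$, supported in $[0,1]$, such that
\[
\|F\|_*\le C|\omega|^N\qquad\text{and}\qquad\|u^F(t)\|\ge\tfrac14\quad\text{at }t=\max\{1,c/\eta\},\ \text{provided that }\eta\le c .
\]
\end{lem}

\begin{proof}
The operator $\A_M=M^{-1}\A$ is skew-selfadjoint for the inner product $\langle M\cdot,\cdot\rangle$, and $\|(i\omega+\A_M)\psi\|\le C$. Let $\tilde\psi$ be the spectral projection of $\psi$ onto the part of the spectrum with modulus in $[|\omega|/2,2|\omega|]$. Then $\|\psi-\tilde\psi\|\le C/|\omega|$. Every $f$ in this spectral subspace satisfies $Mf\in\ran\A$, so Lemma~\ref{lem:Weber} gives $\|f\|_k\le C(\|f\|+\|\A_Mf\|_{k-1})$. Hence $\|\tilde\psi\|_k\le C|\omega|^k$ for $k\le2$.

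Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Put
\[
v=\theta e^{i\omega t}\psi,\qquad F=(i\omega)^{-1}\theta'e^{i\omega t}M\tilde\psi .
\]
Then $\|F\|_*\le C|\omega|^N$, and
\[
\Lo v=e^{i\omega t}\bigl(\theta'M\psi+\theta\Lo(i\omega)\psi+h_\omega\psi\bigr),\qquad h_\omega(t)=\int_0^\infty\bigl(\theta(t-s)-\theta(t)\bigr)e^{-i\omega s}\chi'(s)\dd s .
\]
By the Riemann--Lebesgue lemma and dominated convergence, $h_\omega\to0$ in $L^1$ as $|\omega|\to\infty$. Thus $\int_0^t\|\partial_tF-\Lo v\|\dd s\le\eta t+o(1)$, uniformly in $\psi$. By Lemma~\ref{lem:energy}, $\|u^F(t)-v(t)\|\le\frac12$ for $t\le c/\eta$, if $c$ is small and $\omega_0$ is large. If $\eta\le c$, then $\|v(t)\|=1$ at $t=c/\eta$. So the real or the imaginary part of $F$ has the asserted property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)$\Rightarrow$(i)}]
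Let $F$ be real with $\|F\|_*<\infty$, and let $u_s$ be the solution of \eqref{eq:NL} with source $sF$, for small $s>0$. By (ii) and (N), $\sup_t\|\partial_tP(u_s)\|=O(s^2)$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:linearize}
s^{-1}u_s(t)\to u^F(t)\quad\text{in }X^0\text{ as }s\to0 .
\end{equation}
Consequently, also for complex $F$,
\begin{equation}\label{eq:lindecay}
\|u^F(t)\|_k\le C\Lambda(t)^{k-N}\|F\|_*\qquad(k=0,2).
\end{equation}

Take $F=t_+^{N+2}e^{-\beta t}f$, with $f\in X^2$ and a large fixed $\beta$. For $\Re z>0$,
\[
T(z)f=\frac{(z+\beta)^{N+3}}{(N+2)!}\int_0^\infty e^{-zt}u^F(t)\dd t .
\]
Let $\mathcal O=\{\Re z>0\}$ if $r>0$, and $\mathcal O=\{\Re z>-\frac12\min\{\nu,\nu_1\}\}$ if $r=0$. By \eqref{eq:lindecay} and $N-2>r$, the right-hand side defines a holomorphic function $\tilde T\colon\mathcal O\to\BLO(X^2)$ with norm at most $C\langle z\rangle^{N+3}$.

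To pass from $X^2$ to $X^0$ we use an argument of Lax \cite{Lax}. By \eqref{eq:adjoint} and analytic continuation, $\langle\tilde Tf,g\rangle=\langle f,\mathcal C\tilde T\mathcal Cg\rangle$ for $f,g\in X^2$. So $S=\mathcal C\tilde T\mathcal C\tilde T\in\BLO(X^2)$ is symmetric for the inner product of $X^0$. For $f\in X^2$ with $\|f\|=1$, repeated use of the Cauchy--Schwarz inequality gives
\[
\|Sf\|^{2^n}\le\|S^{2^n}f\|\le\|S\|_{\BLO(X^2)}^{2^n}\|f\|_2 .
\]
Letting $n\to\infty$, we find $\|\tilde Tf\|^2=\langle Sf,f\rangle\le\|\tilde T\|_{\BLO(X^2)}^2$. Hence $\tilde T$ is holomorphic and polynomially bounded on $\mathcal O$ with values in $\BLO(X^0)$.

If $z_n\to z$ and the norms $\|R(z_n)\|$ are bounded, then $\Lo(z)$ is invertible by a Neumann series. For $r=0$, this fact, the identity theorem and the connectedness of $\mathcal O\setminus\{0\}$ show that $R(z)=z^{-1}\tilde T(z)$ on all of $\mathcal O\setminus\{0\}$. This is (R$_0$).

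For $r>0$, it shows that $\Lo(i\omega)$ is invertible for $\omega\ne0$. Let $|\omega|\ge\omega_0$, $\|\psi\|=1$ and $\eta=\|\Lo(i\omega)\psi\|$. If $\eta\le\min\{c,1\}$, then Lemma~\ref{lem:quasimode} and \eqref{eq:lindecay} at $t=c/\eta$ give $\frac14\le C\eta^{N/r}|\omega|^N$. In either case $\eta\ge c'|\omega|^{-r}$, which proves (R$_r$).
\end{proof}

\section{Drude--Lorentz materials and lossless dielectrics}\label{sec:materials}

\subsection{Verification of the resolvent condition}

We call $\Omega_\ell$ \emph{lossless} if $\chi_\ell=0$. We call it \emph{lossy of order $r\ge0$} if $\Re Y_\ell(i\omega)>0$ for $\omega\ne0$ and $\Re Y_\ell(i\omega)\ge c|\omega|^{-r}$ for $|\omega|\ge1$. Lossless materials are handled by the following inequality, whose proof follows an idea of Agmon \cite{Agmon}.

\begin{lem}\label{lem:Agmon}
Let $M_0$ be a constant positive definite matrix and $\omega\in\R\setminus\{0\}$. If $v\in\dom\A$ has compact support in $\Omega$ and $g=(i\omega M_0+\A)v$, then $\|v\|\le C(1+|\omega|^{-1})\|g\|$.
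\end{lem}

\begin{proof}
Let $\tilde v$ and $\tilde g$ be the spatial Fourier transforms of $M_0^{1/2}v$ and $M_0^{-1/2}g$; both are smooth. At $\xi=s\vartheta$, with $s>0$ and $|\vartheta|=1$, we have $\tilde g=i(\omega+sA(\vartheta))\tilde v$. Here $A(\vartheta)$ is a Hermitian matrix of rank $4$ that depends continuously on $\vartheta$, so its nonzero eigenvalues are bounded away from $0$. In an orthonormal eigenbasis, $\tilde g_j(s)=i(\omega+a_js)\tilde v_j(s)$.

If $a_j=0$, then $|\tilde v_j|=|\tilde g_j|/|\omega|$. Otherwise $s\tilde g_j(s)$ vanishes at $s_0=\max\{0,-\omega/a_j\}$, and $|\omega+a_js|\ge|a_j||s-s_0|$. The one-dimensional Hardy inequality gives
\[
\int_0^\infty|\tilde v_j|^2s^2\dd s\le C\int_0^\infty|\partial_s(s\tilde g_j)|^2\dd s\le C\int_0^\infty\bigl(s^{-2}|\tilde g_j|^2+|\partial_s\tilde g_j|^2\bigr)s^2\dd s .
\]
Sum over $j$ and integrate over $\vartheta$. By Hardy's inequality in $\R^3$, the right-hand side contributes at most $C\|\nabla\tilde g\|^2\le C\||x|g\|^2\le C\|g\|^2$.
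\end{proof}

\begin{prop}\label{prop:lossy}
\begin{enumerate}
\item[(a)] If all materials are lossy of order $r$, then \textup{(R$_r$)} holds.
\item[(b)] Let $\mu$ be constant in $\Omega$, and let each material be lossless or lossy of order $r$. Suppose that the closures of the lossless materials are pairwise disjoint and contained in $\Omega$. Then \textup{(R$_{r+2}$)} holds. If $\epsilon_\infty$ is also constant in $\Omega$, then \textup{(R$_r$)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lo(i\omega)u=f$ with $|\omega|\ge1$, and let $O$ be the union of the lossy materials. The real part of $\langle f,u\rangle$ gives
\[
\|E\|_{L^2(O)}^2\le C|\omega|^r\|f\|\|u\| .
\]
Let $\zeta\in C^\infty(\overline\Omega)$ be real and vanish on the lossless materials. Test the first equation with $\zeta^2E$, integrate by parts, and insert $\Curl_0E=f_2-i\omega\mu H$. We obtain
\[
|\omega|\,\|\zeta H\|^2\le C\bigl(|\omega|\,\|E\|_{L^2(O)}^2+\|\zeta H\|\|E\|_{L^2(O)}+\|f\|\|u\|\bigr).
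\]
Therefore
\begin{equation}\label{eq:lossypart}
\|\zeta u\|^2\le C|\omega|^r\|f\|\|u\| .
\end{equation}
In case (a) we take $\zeta=1$ and get $\|u\|\le C|\omega|^r\|f\|$.

In case (b), choose for each lossless $\Omega_\ell$ a function $\zeta_\ell\in C_c^\infty(\Omega)$ that equals $1$ near $\overline{\Omega_\ell}$, such that the supports are disjoint. Choose $\zeta=1$ on the support of $1-\sum_\ell\zeta_\ell$. Then
\[
(i\omega M_\ell+\A)(\zeta_\ell u)=\zeta_\ell f+[\A,\zeta_\ell]u+\zeta_\ell\bigl(i\omega(M_\ell-M)-Y(i\omega)\bigr)u .
\]
The commutator is bounded by $C\|\zeta u\|$. Since $\mu$ is constant, the last term is bounded by $C|\omega|\|E\|_{L^2(O)}$; the factor $|\omega|$ is absent if $\epsilon_\infty$ is constant. Lemma~\ref{lem:Agmon} and \eqref{eq:lossypart} give
\[
\|u\|^2\le C\bigl(\|f\|^2+|\omega|^{r+2}\|f\|\|u\|\bigr),
\]
so $\|u\|\le C|\omega|^{r+2}\|f\|$. For constant $\epsilon_\infty$ the exponent is $r$.

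For $0<|\omega|<1$ the same estimates hold with constants that depend on $\omega$. By \eqref{eq:adjoint}, $\Lo(i\omega)$ is invertible for all $\omega\ne0$. If the exponent obtained is $0$, a Neumann series and Lemma~\ref{lem:low} extend the bound to a half-plane $\Re z\ge-\nu_0$, which gives (R$_0$).
\end{proof}

\begin{ex}
Some geometric condition is needed in (b). Let $\Omega$ be the unit ball, $\epsilon_\infty=\mu=1$, and $\chi=0$ for $|x|>\frac12$. Let $\omega_n\sim n$ be the first positive zero of the spherical Bessel function $j_n$. Let $\psi_n$ be a normalized mode of the empty cavity with $E$ proportional to $j_n(\omega_n|x|)\,x\times\nabla\mathsf Y_n$, where $\mathsf Y_n$ is a spherical harmonic of degree $n$. By the classical asymptotics of $j_n$, this field is exponentially small in $L^2(\{|x|\le\frac12\})$. Since $\Lo(i\omega_n)\psi_n=Y(i\omega_n)\psi_n$, condition (R$_r$) fails for every $r\ge0$. By Theorem~\ref{thm:main}, so does statement (ii).
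\end{ex}

\subsection{Optimality of the rate}

\begin{prop}\label{prop:optimal}
Let $r>0$ and $N>r+\frac52$. Assume \textup{(R$_r$)}, and that $|\Re Y_\ell(i\omega)|\le C|\omega|^{-r}$ for $|\omega|\ge1$ and all $\ell$. Then there are $c>0$, times $t_n\to\infty$ and real sources $F^{(n)}$, supported in $[0,1]$, such that $0<\|F^{(n)}\|_*\to0$ and the solutions $u_n$ of \eqref{eq:NL} satisfy
\[
\|u_n(t_n)\|\ge c\,t_n^{-N/r}\|F^{(n)}\|_* .
\]
\end{prop}

\begin{proof}
The real symmetric matrix $e(\omega)=\epsilon_\infty+\omega^{-1}\Im Y(i\omega)$ is continuous in $\omega>0$ and tends to $\epsilon_\infty$ as $\omega\to\infty$. We have
\[
\Lo(i\omega)=i\omega\diag(e(\omega),\mu)+\A+\Re Y(i\omega).
\]
By Lemma~\ref{lem:Weber}, the space $\mathcal V=\{H\in H(\Curl,\Omega):\mu H\perp\ker\Curl\}$ embeds compactly into $L^2$. Let $\lambda_n(\omega)^2$ be the min--max values of
\[
\langle e(\omega)^{-1}\Curl H,\Curl H\rangle/\langle\mu H,H\rangle\qquad(0\ne H\in\mathcal V),
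\]
and let $\lambda_n^2\to\infty$ be those with $\epsilon_\infty$ in place of $e(\omega)$. For $\omega$ beyond a threshold independent of $n$, the number $\lambda_n(\omega)$ is continuous in $\omega$ and lies in $[\lambda_n/2,2\lambda_n]$. So for large $n$ there is $\omega_n\in[\lambda_n/2,2\lambda_n]$ with $\lambda_n(\omega_n)=\omega_n$.

Let $H$ be a corresponding eigenfunction. The weak eigenvalue equation also holds for test functions in $\ker\Curl$, hence for all test functions in $H(\Curl,\Omega)$. So $E=(i\omega_ne(\omega_n))^{-1}\Curl H$ lies in $H_0(\Curl,\Omega)$, and $\Curl_0E=-i\omega_n\mu H$. After normalization, $\psi_n=(E,H)$ satisfies
\[
\|\Lo(i\omega_n)\psi_n\|=\|\Re Y(i\omega_n)\psi_n\|\le C\omega_n^{-r}.
\]
Lemma~\ref{lem:quasimode} now gives the assertion for the linear equation, with $t_n$ a fixed multiple of $\omega_n^r$. Multiply the $n$-th source by a sufficiently small number and apply \eqref{eq:linearize}.
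\end{proof}

\subsection{Overview of the applications}

The Drude--Lorentz permittivity is
\begin{equation}\label{eq:DL}
\epsilon(z)=\epsilon_\infty+\sum_{j=1}^n\frac{\alpha_j}{z^2+2\gamma_jz+\beta_j^2},\qquad n\ge1,\quad\alpha_j,\gamma_j>0,\quad\beta_j\ge0 .
\end{equation}
Terms with $\beta_j=0$ describe a metal. The function $Y$ is rational and bounded at infinity, and its poles lie in $\Re z<0$. Moreover,
\[
\Re Y(i\omega)=\sum_{j=1}^n\frac{2\alpha_j\gamma_j\omega^2}{(\beta_j^2-\omega^2)^2+4\gamma_j^2\omega^2}.
\]
This is positive for $\omega\ne0$ and comparable to $\omega^{-2}$ for $|\omega|\ge1$. So (A1)--(A3) hold, and Theorem~\ref{thm:main} with Propositions~\ref{prop:lossy} and~\ref{prop:optimal} gives the following result.

\begin{cor}[Drude--Lorentz materials]\label{cor:DL}
Let every material have a permittivity of the form \eqref{eq:DL}, with its own parameters. Let $P$ satisfy \textup{(N)}, for instance the Kerr--Raman law \eqref{eq:Kerr}, and let $N\ge5$. Then every real source with small $\|F\|_*$ generates a unique global solution, and
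\[
\|\partial_t^ju(t)\|_k\le C(1+t)^{-(N-j-k)/2}\|F\|_*\qquad(k\le2,\ j+k\le N).
\]
For $j=k=0$, the factor $(1+t)^{-N/2}$ cannot be replaced by any function that is $o(t^{-N/2})$.
\end{cor}

Ohmic conductors, $Y(z)=\sigma>0$, and Debye materials, $Y(z)=\alpha z/(1+\gamma z)$ with $\alpha,\gamma>0$, are lossy of order $0$. Table~\ref{tab} collects the resulting statements.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
Materials & $r$ & $N$ & Decay of $\|u(t)\|$\\
\midrule
All lossy of order $0$ (Ohm, Debye) & $0$ & $\ge3$ & exponential\\
Order $0$, with lossless inclusions & $2$ & $\ge5$ & $t^{-N/2}$\\
All Drude--Lorentz & $2$ & $\ge5$ & $t^{-N/2}$, optimal\\
Drude--Lorentz, with lossless inclusions & $4$ & $\ge7$ & $t^{-N/4}$\\
\bottomrule
\end{tabular}
\caption{Small global solutions for any polarization satisfying (N). Inclusions are understood as in Proposition~\ref{prop:lossy}\,(b).}
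\label{tab}
\end{table}

\section{Closing remarks}\label{sec:closing}

\subsection{Comparison of the hypotheses}

On the imaginary axis, condition (M2) of \cite{DIW} says that all materials are lossy of order $0$. It therefore leads to the first row of Table~\ref{tab}, without the lower bound on $\Re\epsilon$ in their condition (M3). The data of \cite[Theorem 3.18]{DIW} correspond to $\partial_tF$, and decay of the antiderivative is required there as well.

In three respects we ask for more than \cite{DIW}. Our sources have one more derivative, which is used to control the quasilinear term, and they satisfy pointwise bounds in time. The kernel $\chi'$ is exponentially integrable, where \cite{DIW} needs only a bound on its Laplace transform. Finally, our nonlinearities are analytic and local in space. The result of \cite{LPS} is not contained in ours either, since it allows variable coefficients and initial values, and gives decay of the norm of highest order.

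\subsection{What is not covered}

The derivatives of total order $N$ are only shown to be bounded. For $r>0$ this is the endpoint of the scale \eqref{eq:intro}, but for $r=0$ one may ask whether they decay. We do not claim that the exponent $r+2$ in Proposition~\ref{prop:lossy}\,(b) is optimal. Interfaces that have corners or meet the wall are excluded, because the fields need not be bounded there.

\appendix
\section{The resolvent at low frequencies}\label{sec:app}

The closed range property used below is the one isolated in \cite{NS,Wb} for partial conductivities, and the block decomposition follows \cite{DIW}. We include the short proof for our setting.

\begin{lem}\label{lem:low}
Under \textup{(A1)--(A3)}, $\Lo(z)$ is invertible for small $z\ne0$, and $T$ extends holomorphically to $0$ with values in $\BLO(X^0)$.
\end{lem}

\begin{proof}
Let $\Omega_c$ be the interior of the union of the closures of the conductors, and let $\Lo_0=Y(0)+\A$. By (A3), $\Re\langle\Lo_0u,u\rangle\ge c\|E\|^2_{L^2(\Omega_c)}$. Hence
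\[
\ker\Lo_0=\ker\Lo_0^*=\mathcal N,\qquad\mathcal N=\{u\in\ker\A:E=0\text{ in }\Omega_c\}.
\]

The restrictions of $H_0^1(\Omega)$ to $\Omega_c$ form a closed subspace of $H^1(\Omega_c)$, namely the functions that vanish on $\partial\Omega_c\cap\partial\Omega$. By Rellich's theorem their gradients form a closed subspace of $L^2(\Omega_c)^3$. As $\nabla H_0^1(\Omega)$ has finite codimension in $\ker\Curl_0$, the restriction map $\ker\Curl_0\to L^2(\Omega_c)^3$ has closed range. Since $\ran\A$ is closed too, we obtain for $u\in\dom\A$
\[
\dist(u,\mathcal N)\le C\bigl(\|\A u\|+\|E\|_{L^2(\Omega_c)}\bigr)\le C\bigl(\|\Lo_0u\|+\|\Lo_0u\|^{1/2}\|u\|^{1/2}\bigr).
\]
So $\Lo_0$ is bounded below on $\mathcal N^\perp$, and its part $\Lo_1$ in $\mathcal N^\perp$ is boundedly invertible.

Write $\Lo(z)=\Lo_0+z\tilde M(z)$, where $\tilde M(z)=M+z^{-1}(Y(z)-Y(0))$ is holomorphic near $0$. With respect to $\mathcal N\oplus\mathcal N^\perp$,
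\[
\Lo(z)\begin{pmatrix}z^{-1}&0\\0&\Lo_1^{-1}\end{pmatrix}=\begin{pmatrix}\tilde M_{00}(z)&z\tilde M_{01}(z)\Lo_1^{-1}\\ \tilde M_{10}(z)&1+z\tilde M_{11}(z)\Lo_1^{-1}\end{pmatrix}=:\mathcal M(z).
\]
In an insulator, $Y_\ell'(0)=\lim_{s\downarrow0}Y_\ell(s)/s\ge0$ by passivity. Electric fields in $\mathcal N$ vanish in the conductors, so $\tilde M_{00}(0)$ is strictly positive. Hence the triangular operator $\mathcal M(0)$ is invertible, and
\[
T(z)=\diag(1,z\Lo_1^{-1})\,\mathcal M(z)^{-1}
\]
is holomorphic near $0$.
\end{proof}

\end{document}
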